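\documentclass{article}
\usepackage{a4wide}
\usepackage[centertags]{amsmath}
\usepackage{amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\F}{{\cal F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{{\mathbf e}}

\begin{document}
\title{Squeezed 3-spheres are universally inscribable,\\
and many squeezed spheres are polytopal in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\sc Pfeifle} proved that {\sc Kalai}'s squeezed $3$-spheres are polytopal, and asked
how his construction extends to higher dimensions. We show that each of these spheres
can be realized with all vertices on the boundary of any given strictly convex body.
The same holds in every dimension for all squeezed spheres defined by an additive
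threshold condition.

We also determine how far the viewpoint method of {\sc Billera}, {\sc Lee} and
{\sc Pfeifle} reaches. For $d\ge5$ and $k=\lceil d/2\rceil$, it realizes
$(n!)^{(k-2)(2k-1)+o(1)}$ types of squeezed $(d-1)$-spheres with $n$ vertices, and no
more. The number of all polytopal ones is $(n!)^{d^2/2+O(d)}$. For odd $d\ge5$, some of
them are not inscribable.
\end{abstract}

\section{Introduction}

A triangulated $(d-1)$-sphere is \emph{polytopal} if it is the boundary complex of a
simplicial $d$-polytope. It is \emph{inscribable} if the vertices of this polytope can be
put on the unit sphere, and \emph{universally inscribable} if they can be put on the
boundary of any prescribed strictly convex body in $\R^d$. Inscribability is a real
restriction, even for stacked $3$-polytopes \cite{GZ}. {\sc Gonska} and {\sc Padrol}
\cite{GPa} found large families of universally inscribable neighborly polytopes; see
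\cite{PZ} for a survey.

Throughout, let $d\ge3$ and $k=\lceil d/2\rceil$. The lower facets of a cyclic
$(d+1)$-polytope with $n$ vertices are described by the positions $a_1<\dots<a_k$ of $k$
pairs of consecutive vertices, and are ordered componentwise. {\sc Kalai} \cite{Kalai}
showed that every order ideal $I$ of this poset spans a ball. Its boundary $S(I)$ is a
{\bf squeezed $(d-1)$-sphere}. We call $I$ {\bf visible} if, for a suitable realization of
the cyclic polytope, some point sees exactly the facets in $I$. In that case $S(I)$ is
polytopal. (Precise definitions follow in Section~\ref{sec.def}.)

Three families of polytopal squeezed spheres were known, all obtained from such
viewpoints. {\sc Billera} and {\sc Lee} \cite{BL} realized one for each M-sequence.
{\sc Pfeifle} \cite{Pf} realized all squeezed $3$-spheres, and {\sc Murai}
\cite[Lemma~6.1]{Murai} adapted his proof to the squeezed $4$-spheres with $a_1=1$
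throughout $I$. On the other hand, {\sc Kalai} deduced from the bound of {\sc Goodman} and
{\sc Pollack} \cite{GP} that for $d\ge5$ most squeezed spheres are not polytopal.
The extension of {\sc Pfeifle}'s construction to higher dimensions was left open in
\cite[Remark~2]{Pf}.

Call $I$ and $S(I)$ {\bf weighted} if there are nondecreasing functions
$w_1,\dots,w_k:\Z\to\R$ such that $I$ consists of the lower facets with
\begin{equation}\label{eq.weight}
   w_1(a_1)+w_2(a_2)+\dots+w_k(a_k)<0 .
\end{equation}
All three families above are weighted (Proposition~\ref{prop.families}). Our first result
strengthens {\sc Pfeifle}'s theorem and extends it to all dimensions.

\begin{thm}\label{thm.ins}
Every weighted squeezed sphere is universally inscribable. In particular, so is every
squeezed $3$-sphere.
\end{thm}

Since not all squeezed spheres are polytopal for $d\ge5$, the natural question there is how
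many are. Let $vsq(d,n)$ be the number of combinatorial types of spheres $S(I)$ with $n$
vertices and $I$ visible. Let $psq(d,n)$ be the number of types of all polytopal squeezed
$(d-1)$-spheres with $n$ vertices.

\begin{thm}\label{thm.count}
For fixed $d\ge5$ and $n\to\infty$,
\[
   (n!)^{(k-2)(2k-1)+o(1)}\;=\;vsq(d,n)\;\le\;psq(d,n)\;\le\;(n!)^{(k-1)(2k-1)+o(1)} .
\]
\end{thm}

For example, viewpoints yield $(n!)^{5+o(1)}$ squeezed $5$-spheres. Both exponents in
Theorem~\ref{thm.count} are $d^2/2+O(d)$, so the viewpoint method accounts for the leading
term of $\log psq(d,n)$. We do not determine the exact exponent of $psq(d,n)$. Finally,
Theorem~\ref{thm.ins} cannot be extended to all polytopal squeezed spheres.

\begin{thm}\label{thm.non}
For every odd $d\ge5$ and all large $n$, there is a squeezed $(d-1)$-sphere with $n$
vertices that is polytopal but not inscribable.
\end{thm}

The use of viewpoints and of rapidly growing coordinates comes from \cite{BL,Pf}. Our way
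of moving vertices onto a convex body is in the spirit of the liftings in \cite{GPa}, and
condition \eqref{eq.weight} has an analogue for Bier spheres, which are polytopal for
threshold complexes \cite{JTZ}. As in \cite{Alon,GP}, our upper bounds count sign vectors
of polynomials, and our lower bound adds one point at a time in the regions of an
arrangement.

Section~\ref{sec.cyclic} fixes notation for cyclic polytopes. Section~\ref{sec.real}
reviews {\sc Kalai}'s construction and proves Theorem~\ref{thm.ins}.
Section~\ref{sec.count} contains the proofs of Theorems~\ref{thm.count}
and~\ref{thm.non}.

\section{Cyclic polytopes in homogeneous coordinates}\label{sec.cyclic}

We represent polytopes by pointed cones. Vectors $p_1,\dots,p_n\in\R^{d+2}$, with
$n\ge d+2$, form a {\bf cyclic configuration} if
$\det(p_{x_1},\dots,p_{x_{d+2}})>0$ whenever $x_1<\dots<x_{d+2}$. They then span a pointed
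cone over a cyclic $(d+1)$-polytope; see \cite{Ziegler}. The standard example is
$p_i=(1,t_i,\dots,t_i^{d+1})$ with $t_1<\dots<t_n$. Small perturbations of a cyclic
configuration are again cyclic.

\medskip
For $F=\{x_1<\dots<x_{d+1}\}\subset[n]$ and $y\in\R^{d+2}$, put
\[
   [F,y]=\det(p_{x_1},\dots,p_{x_{d+1}},y).
\]
For $m\notin F$, the sign of $[F,p_m]$ is $(-1)^{\#\{x\in F\,:\,x>m\}}$. So $F$ is a facet
exactly if this sign does not depend on $m$, which is {\sc Gale}'s evenness criterion. The
facet is {\bf lower} if the sign is positive, and {\bf upper} otherwise. For odd $d$, every
upper facet contains the vertex~$1$.

\medskip
Let $\iota=d+1-2k\in\{0,1\}$. The lower facets are the disjoint unions
\[
   F=[\iota]\cup\{a_1,a_1+1\}\cup\dots\cup\{a_k,a_k+1\},\qquad a_1<\dots<a_k,
\]
where $[0]=\emptyset$. The {\bf displacements} $\ell_j=a_j-(\iota+2j-1)$ range over all
integer sequences with $0\le\ell_1\le\dots\le\ell_k\le n-d-1$. With the componentwise order,
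the lower facets form a distributive lattice $\F_d(n)$. A cover relation in it increases
one $\ell_j$ by $1$.

\section{Inscribing squeezed spheres}\label{sec.real}

\subsection{Squeezed spheres and viewpoints}\label{sec.def}

By an {\bf ideal} we mean an order ideal $I$ of $\F_d(n)$ in which the vertex $n$ occurs.
We assume $n\ge d+2$, because Theorem~\ref{thm.ins} is trivial for the simplex. By
\cite{Kalai}, the complex $B(I)$ spanned by $I$ is a $d$-ball, and $S(I)=\partial B(I)$.
The next lemma allows us to count ideals instead of spheres. (That $S(I)$ determines $I$ is
already in \cite{Kalai}.)

\begin{lem}\label{lem.link}
The link of $[d-2]$ in $S(I)$ is the cycle $(d-1,d,\dots,n)$. At most $n^d$ ideals give
spheres of any one combinatorial type.
\end{lem}

\begin{proof}
The lower facets containing $[d-2]$ are the sets $[d-1]\cup\{i,i+1\}$ with $d\le i<n$. They
lie below any lower facet containing $n$, so they belong to $I$. Hence the link of $[d-2]$
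in $B(I)$ is a fan of triangles, bounded by the stated cycle.

It follows that an isomorphism from any $S(I)$ to a fixed complex is determined by the
images of $1,\dots,d$. Moreover, if $S(I)=S(J)$, then the symmetric difference of $I$ and
$J$ is a $d$-cycle mod~$2$ in the boundary of the cyclic polytope. It contains no upper
facet, so it is empty.
\end{proof}

The ideal $I$ is {\bf visible} if there are a cyclic configuration and a vector $v$ with
\begin{equation}\label{eq.V}
\begin{aligned}
 {}[F,v]&<0 &&\text{for all $F\in I$ and all upper facets $F$},\\
 [F,v]&>0 &&\text{for all $F\in\F_d(n)\setminus I$}.
\end{aligned}\tag{V}
\end{equation}

\begin{lem}[cf.\ \cite{BL,Pf}]\label{lem.view}
If \eqref{eq.V} holds, then the images $\bar p_1,\dots,\bar p_n$ in $\R^{d+2}/\R v$ span a
pointed cone over a simplicial $d$-polytope with boundary complex $S(I)$.
\end{lem}

\begin{proof}
The dual of the cone spanned by the $p_i$ is a cone over a simple polytope, whose vertices
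are the inner facet normals. By \eqref{eq.V}, the hyperplane $v^\perp$ strictly separates
the normals of the facets in $I$ from all others. The section with $v^\perp$ is therefore a
cone over a simple $d$-polytope. Its vertices correspond to the ridges that lie in exactly
one member of $I$, that is, to the facets of $S(I)$. This section is the dual of the cone
spanned by the~$\bar p_i$.
\end{proof}

\subsection{Examples of weighted ideals}

In \eqref{eq.weight} we may as well regard $w_j$ as a function of $\ell_j$. Associate to
$F\in\F_d(n)$ the monomial $Y_{\ell_1}\cdots Y_{\ell_k}$, where $Y_0=1$. Its {\bf degree}
is the number of nonzero $\ell_j$. In the ideals of {\sc Billera} and {\sc Lee}, the
monomials are closed under division, and in each degree they form an initial segment of
the reverse lexicographic order. Within one degree, this is the order given by
$\nu(F)=\sum_j\ell_j\,n^{j-1}$.

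\begin{prop}\label{prop.families}
The following ideals are weighted:
\begin{enumerate}
\item[\rm(a)] those whose members all have degree at most $2$, and thus all ideals for
$d\le4$;
\item[\rm(b)] the ideals of {\sc Billera} and {\sc Lee}.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\varphi(b)$ be the largest integer $a\le n$ such that $I$ contains all $F$ of
degree at most $2$ with $\ell_{k-1}\le a$ and $\ell_k\le b$. Then $\varphi$ is
nonincreasing, and a facet of degree at most $2$ lies in $I$ if and only if
$\ell_{k-1}\le\varphi(\ell_k)$. Take $w_k(\ell)=-\varphi(\ell)-\frac12$,
$w_{k-1}(\ell)=\ell$, and $w_j(\ell)=(n+1)\ell$ for $j\le k-2$.

(b) Let $\nu_r$ be the least value of $\nu$ on the facets outside $I$ of degree at most
$r$, or $n^k$ if there are none. Then $\nu_0\ge\nu_1\ge\dots\ge\nu_k$. We claim that a
facet $F$ of degree $r$ lies in $I$ if and only if $\nu(F)<\nu_r$.

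One direction holds by definition. For the other, suppose that $F\in I$, that $G\notin I$
has degree $s\le r$, and that $\nu(G)\le\nu(F)$. Setting $\ell_1,\dots,\ell_{k-s}$ to zero
turns $F$ into a facet $F'\in I$ of degree $s$, and rounds $\nu(F)$ down to a multiple of
$n^{k-s}$. As $\nu(G)$ is such a multiple, $\nu(G)\le\nu(F')$. This forces $G\in I$, a
contradiction.

Now let $w_j(\ell)=\ell\,n^{j-1}-\nu_0/k$, increased by $\nu_{k-j}-\nu_{k-j+1}\ge0$ if
$\ell>0$. These functions are nondecreasing, and their sum on a facet $F$ of degree $r$ is
$\nu(F)-\nu_r$.
\end{proof}

\subsection{Outline of the construction}

By Lemma~\ref{lem.link}, in any realization of $S(I)$ the projection along the face
$[d-2]$ maps all other vertices to the vertices of a convex polygon. The main point is that
for weighted $I$ this polygon can be \emph{prescribed}. Given a strictly convex body $K$,
we take four steps.
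\begin{enumerate}
\item Choose a polygon inscribed in a planar section of $K$.
\item Lift it to a cyclic configuration whose other coordinates encode the weights.
\item Find a viewpoint that satisfies \eqref{eq.V} and vanishes in the projection to the
polygon.
\item Flatten the resulting polytope towards the polygon, and push its vertices onto
$\partial K$.
\end{enumerate}
Steps 2 and 3 are carried out in the following proposition. We write $\be_m$ for the $m$th
unit vector.

\begin{prop}\label{prop.polygon}
Let $I$ be weighted, and let $z_{d-1},\dots,z_n\in\R^2$ be the vertices of a convex polygon
in counterclockwise order. Then there are $y_{d-1},\dots,y_n\in\R^{d-2}$ such that the
vectors
\begin{equation}\label{eq.normal}
  (\be_m,0,0)\quad(1\le m\le d-2),\qquad (y_x,z_x,1)\quad(d-1\le x\le n)
\end{equation}
in $\R^{d-2}\times\R^2\times\R$ span a pointed cone over a simplicial polytope with
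boundary complex $S(I)$.
\end{prop}

\subsection{How to prescribe the polygon}

\begin{proof}[Proof of Proposition~\ref{prop.polygon}]
We first distribute the weights over the elements $x_1<\dots<x_{d+1}$ of a lower facet.
We have $a_j=x_{\iota+2j-1}$, where $\iota+2j-1\le d-2$ for $j<k$, and $a_k=x_{d+1}-1$.
Put $u_{\iota+2j-1}=w_j$ for $j<k$ and $u_{d+1}(x)=w_k(x-1)$, and let all other $u_r$ be
zero. Then add $\e x$ to $u_r(x)$ for every $r\notin\{d-1,d\}$, with $\e>0$ small. Now
$u_{d-1}=u_d=0$, the other $u_r$ are strictly increasing, and
\[
   u(F):=\sum_{r=1}^{d+1}u_r(x_r)
\]
is negative on $I$ and positive on $\F_d(n)\setminus I$.

\medskip\noindent\emph{The cyclic configuration.}
Let $U_r=u_1+\dots+u_{r-1}$ for $1\le r\le d+2$. Call the coordinates $d-1,d,d+1$ of
$\R^{d+2}$ the \emph{middle} ones; the three corresponding functions $U_r$ coincide. Put
$q_x=(z_x,1)$ for $x\ge d-1$, and $q_x=0$ for $x\le d-2$. For a large parameter $T$, let
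$p_x$ have the middle coordinates $T^{U_d(x)}q_x$, and $r$th coordinate $T^{U_r(x)}$ for
all other~$r$.

Expand $\det(p_{x_1},\dots,p_{x_{d+2}})$, where $x_1<\dots<x_{d+2}$, as a sum over
permutations. If $r<s$ are not both middle, then $U_s-U_r$ is strictly increasing. So
undoing an inversion between the rows $r$ and $s$ strictly increases the exponent of $T$.
Hence the largest exponent is attained exactly by the permutations of the three middle
rows, and as $T\to\infty$,
\begin{equation}\label{eq.minor}
  \det(p_{x_1},\dots,p_{x_{d+2}})
  =T^{\sum_r U_r(x_r)}\bigl(\det(q_{x_{d-1}},q_{x_d},q_{x_{d+1}})+o(1)\bigr).
\end{equation}
The last determinant is positive, because $x_{d-1}\ge d-1$. Thus the $p_x$ form a cyclic
configuration for large $T$. Let $\be=\be_{d+2}$. The same argument, applied to the first
$d+1$ rows, shows that $[F,\be]$ is given by the right-hand side of \eqref{eq.minor} for
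every $F=\{x_1<\dots<x_{d+1}\}$, with the sum taken over $r\le d+1$. In particular
$[F,\be]>0$.

\medskip\noindent\emph{The viewpoint.}
Set
\[
   v=-\be+\sum_{m=1}^{d-2}T^{-N_m}p_m,\qquad\text{where}\quad
   N_m=\sum_{r<m}\bigl(u_r(m)-u_r(r)\bigr).
\]
If $F$ is an upper facet, then $[F,p_m]\le0$ for all $m$, and so $[F,v]<0$. If $F$ is a
lower facet containing $[d-2]$, then $F\in I$ and $[F,v]=-[F,\be]<0$.

Let $F$ be any other lower facet. Take $m\in[d-2]\setminus F$, and let $s$ be the position
of $m$ in $F\cup\{m\}$. By \eqref{eq.minor}, the term $T^{-N_m}[F,p_m]/[F,\be]$ is
asymptotic to a positive multiple of $T^{E_m}$, where
\[
  E_m=U_s(m)+\sum_{r\ge s}u_r(x_r)-N_m=\sum_{r=1}^{d+1}u_r\bigl(\max(m,x_r)\bigr)-N_m .
\]
For $r\ge m$ we have $\max(m,x_r)=x_r$. For $r<m$, monotonicity and $x_r\ge r$ give
\[
   u_r\bigl(\max(m,x_r)\bigr)-u_r(m)+u_r(r)\;\le\;u_r(x_r),
\]
with equality if $x_r=r$. Therefore $E_m\le u(F)$, and equality holds when $m$ is the
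smallest vertex outside $F$. Consequently
\[
   [F,v]/[F,\be]=-1+\bigl(c_F+o(1)\bigr)\,T^{u(F)}\qquad\text{with } c_F>0 .
\]
For large $T$ this has the sign of $u(F)$, which proves \eqref{eq.V}.

\medskip\noindent\emph{The polygon.}
By Lemma~\ref{lem.view}, the vectors $\bar p_x\in\R^{d+2}/\R v$ realize $S(I)$. The
projection to the middle coordinates annihilates $\be,p_1,\dots,p_{d-2}$, and hence $v$. It
induces a surjection $\R^{d+2}/\R v\to\R^3$ that sends $\bar p_x$ to a positive multiple of
$q_x$. Its kernel has dimension $d-2$ and contains $\bar p_1,\dots,\bar p_{d-2}$. These
vectors are independent, since $[d-2]$ is a face. Choosing coordinates accordingly and
rescaling the vectors, we obtain~\eqref{eq.normal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ins}]
Let $K\subset\R^d=\R^{d-2}\times\R^2$ be a strictly convex body. After an affine
transformation, the origin is an interior point of $K$, and $(\be_m,0)\in\partial K$ for
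$m\le d-2$. Choose distinct points $(0,z_{d-1}),\dots,(0,z_n)\in\partial K$ in
counterclockwise order. By strict convexity they are the vertices of a polygon, so
Proposition~\ref{prop.polygon} applies.

As the polytope is simplicial, there is an $\eta\in(0,1)$ such that the vectors
\eqref{eq.normal} still realize $S(I)$ if each $z_x$ is replaced by $\lambda_xz_x$ with
$|\lambda_x-1|\le\eta$. Write $\Sigma y$ for the sum of the coordinates of $y$. Apply the
invertible linear map
\[
   (y,z,h)\longmapsto(\e y,\;z,\;h+\e\,\Sigma y).
\]
For small $\e>0$, all images have positive last coordinate. Dividing by it, we get a
realization of $S(I)$ in $\R^d$ with vertices
\[
   (\be_m,0)\in\partial K\quad(m\le d-2),\qquad
   \frac{(\e y_x,\lambda_xz_x)}{1+\e\,\Sigma y_x}\quad(x\ge d-1).
\]
At $\e=0$, the last point is in the interior of $K$ for $\lambda_x=1-\eta$, and outside $K$
for $\lambda_x=1+\eta$. The same is true for small $\e>0$. Hence some $\lambda_x$ in between
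puts it on $\partial K$. The statement about $3$-spheres follows from
Proposition~\ref{prop.families}(a).
\end{proof}

\begin{rem}
Strict convexity was used only to find the polygon. It suffices that some plane through an
interior point of $K$ cuts out a section with at least $n-d+2$ extreme points.
\end{rem}

\section{Counting realizable squeezed spheres}\label{sec.count}

From now on $k\ge3$ is fixed, and all implied constants may depend on $k$. We use
{\sc Warren}'s theorem \cite{Warren}: $M$ real polynomials of degree at most $\Delta$ in
$N$ variables attain at most $(11\Delta\max(1,M/N))^N$ sign vectors in $\{+,-\}^M$.

\subsection{Reduction to odd $d$}

For even $d$, deleting the vertex $1$ from all facets is a bijection $I\mapsto I'$ between
the ideals of $\F_d(n)$ and those of $\F_{d-1}(n-1)$, the latter on the vertices
$2,\dots,n$. The sphere $S(I')$ is the link of $1$ in $S(I)$. So it is polytopal whenever
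$S(I)$ is.

\begin{lem}\label{lem.parity}
The ideal $I$ is visible if and only if $I'$ is.
\end{lem}

\begin{proof}
If $I$ is visible, pass to the quotient by $p_1$. Conversely, let $p'_2,\dots,p'_n$ and
$v'$ satisfy \eqref{eq.V} for $I'$. Put $p_1=(1,0)$ and $p_i=(T^{-i},p'_i)$. For large $T$
this configuration is cyclic, by expansion along the first row. Let $v=p_1+\e(0,v')$. For a
facet $F=\{1\}\cup F'$ we get $[F,v]=\e[F',v']$. All other facets are upper and satisfy
$[F,p_1]<0$. Thus \eqref{eq.V} holds for small $\e>0$.
\end{proof}

By Lemmas~\ref{lem.link} and~\ref{lem.parity}, it suffices to count ideals, and to do so
for $d=2k-1$. We assume this value of $d$ for the rest of the section.

\subsection{The upper bounds}

Take a realization of $S(I)$ in $\R^d$. For $F\in\F_d(n)$, let $\sigma(F)$ be the sign of
the determinant of the homogeneous coordinates of the vertices in $F$, listed in increasing
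order.

\begin{lem}\label{lem.sign}
Possibly after a reflection, the following holds: if $G$ covers $F$, with $F\in I$ and
$G\notin I$, then $\sigma(F)=+$ and $\sigma(G)=-$.
\end{lem}

\begin{proof}
The lower facets, with their vertices in increasing order, are coherently oriented.
Indeed, on the moment curve they project to the simplices of a triangulation of a cyclic
$d$-polytope, and these have positive Vandermonde determinants. So
$\partial\sum_{F\in I}F$ is a fundamental cycle of $S(I)$. In a convex realization, the
cones over the oriented facets of this cycle, with any other vertex as apex, all have the
same orientation. We may assume that it is positive. The facet $F\cap G$ of $S(I)$ occurs
in the cycle with the sign it has in $\partial F$, which is opposite to its sign in
$\partial G$.
\end{proof}

We normalize all realizations as in Lemma~\ref{lem.sign}.

\begin{lem}\label{lem.chain}
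If $S(I)$ and $S(J)$ have realizations with the same $\sigma$, then $I\subset J$ or
$J\subset I$.
\end{lem}

\begin{proof}
For a maximal chain $C$ of $\F_d(n)$, let $D(C)=|C\cap I|-|C\cap J|$. In a finite
distributive lattice, any two maximal chains are connected by moves that exchange the two
middle elements $G,G'$ of an interval $[F,H]$ of rank $2$. Say that an ideal \emph{splits}
this interval if it contains $F$ but not $H$.

If neither $I$ nor $J$ splits it, the move does not change $D$. If both do, then they agree
on $G$ and $G'$ by Lemma~\ref{lem.sign}, and $D=0$ on both chains. If only $I$ splits it,
then either $H\in J$ and $D<0$ on both chains, or $F\notin J$ and $D>0$ on both. The
remaining case is symmetric. So $D$ has the same sign on all maximal chains. Since an ideal
meets each maximal chain in an initial segment, the claim follows.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm.count}]
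Simplicial polytopes can be realized in general position. The vector $\sigma$ then consists
of the signs of at most $n^k$ polynomials of bounded degree in $dn$ variables. By
{\sc Warren}'s theorem it takes at most $(O(n^{k-1}))^{dn}$ values, and by
Lemma~\ref{lem.chain} each value belongs to at most $n^k$ ideals. This bounds $psq(d,n)$.

Now let $I$ be visible. In the realization of Lemma~\ref{lem.view}, the determinant of the
$\bar p_x$ with $x\in F$ is a fixed nonzero multiple of $[F,v]$. So $F\in I$ if and only if
$\sigma(F)=+$, this time for \emph{all} $F\in\F_d(n)$. Identify facets with their
displacement vectors, and let $s=\lceil\log n\rceil$. Call a facet a \emph{grid point} if
all its displacements are multiples of $s$. The grid points involve only $O(n/s)$ vertices.
By {\sc Warren}'s theorem, there are only $n^{O(n/s)}=2^{O(n)}$ possibilities for the set
of grid points in $I$. Fix this set.

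For a facet $F$, round its displacements down to obtain a grid point $F_-$, and let
$F_+=F_-+(s,\dots,s)$. If $F_-\notin I$ then $F\notin I$, and if $F_+\in I$ then $F\in I$.
In the remaining case, $F_-$ is the last grid point of $I$ on its line in direction
$(1,\dots,1)$. There are at most $(n/s+1)^{k-1}$ such lines, since each contains a grid
point with $\ell_1=0$. So at most $s^k(n/s+1)^{k-1}=O(n^{k-1}\log n)$ facets are undecided,
and we know which ones. Applying {\sc Warren}'s theorem to these, we find at most
\[
   2^{O(n)}\bigl(O(n^{k-2}\log n)\bigr)^{dn}=(n!)^{(k-2)d+o(1)}
\]
visible ideals.
\end{proof}

\subsection{A degenerate viewpoint}\label{sec.degen}

For the lower bound, we choose a viewpoint that lies on many facet hyperplanes, and then
perturb the vertices. The parameters on the moment curve will be close to an arithmetic
progression, with a periodic irregularity that keeps these hyperplanes independent. Let
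$L=4k$.

\begin{lem}\label{lem.xi}
There is a periodic sequence $\xi:\Z\to\{-L,\dots,L\}$ such that for every $c\in\Z$, the
quadruples $(\xi_b,\xi_{b+1},\xi_{c-b},\xi_{c-b+1})$, $b\in\Z$, attain all values in
$\{-L,\dots,L\}^4$.
\end{lem}

\begin{proof}
Choose $\xi$ uniformly at random among the sequences of period $P$. For each $c$, one can
greedily select $\Omega(P)$ values of $b$ whose index sets $\{b,b+1,c-b,c-b+1\}$ modulo $P$
have four elements and are pairwise disjoint. The probability that some value is missed for
some $c$ is therefore at most $P(2L+1)^4\bigl(1-(2L+1)^{-4}\bigr)^{\Omega(P)}$. This is
less than $1$ for large $P$.
\end{proof}

Fix $\xi$ and its period $P$, and define the increasing sequence $t_i=2L(2i-1)+\xi_i$. Then
\begin{equation}\label{eq.pair}
   t_b+t_{b+1}=8Lb+\xi_b+\xi_{b+1},\qquad t_{b+1}-t_b=4L+\xi_{b+1}-\xi_b .
\end{equation}
We rename the vertices. The first one is called $*$. The others, in increasing order, are
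the elements of the interval formed by the first $n-1$ terms of $0,1,-1,2,-2,\dots$. Write
$t(F)=\sum_{i\in F}t_i$, and choose $t_*$ so negative that $t(F)<0$ for all facets
containing $*$. These include all upper facets.

Regard $\R^{d+2}$ as the dual of the space of polynomials in $t$ of degree at most $2k$.
Let $p_i$ be the evaluation at $t_i$, and let $v(f)$ be minus the coefficient of $t^{2k-1}$
in $f$. Let $f_F=\prod_{i\in F}(t-t_i)$, and let $V_F>0$ be the Vandermonde determinant of
the $t_i$ with $i\in F$. Then $[F,y]=V_F\,y(f_F)$ for all $y$, as this holds for all
evaluations. In particular,
\[
   [F,v]=V_F\,t(F).
\]
Call a facet $F$ {\bf critical} if $t(F)=0$. Since $t(F)$ is strictly increasing on
$\F_d(n)$, the lower facets with $t(F)<0$ together with any set of critical facets form an
ideal. We call these ideals {\bf admissible}.

Now replace each $p_i$ by $p_i+\e\delta_i$, with $\delta_i\in\R^{d+2}$. If $F$ is critical,
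then $v(f_F)=0$, so $v$ is a linear combination of the $p_i$ with $i\in F$. Testing on
$f_F/(t-t_i)$ shows that $v=-\sum_{i\in F}p_i/f_F'(t_i)$. By multilinearity, the perturbed
value of $[F,v]$ is
\begin{equation}\label{eq.Lambda}
   \e\,V_F\,\Lambda_F(\delta)+O(\e^2),\qquad\text{where}\quad
   \Lambda_F(\delta)=\sum_{i\in F}\frac{\delta_i(f_F)}{f_F'(t_i)} .
\end{equation}
For small $\e>0$, the configuration stays cyclic and the other facets keep their signs.
Hence \emph{different strict sign vectors of the linear forms $\Lambda_F$ give different
visible admissible ideals}.

\subsection{How to perturb the vertices}

\begin{prop}\label{prop.lower}
The forms $\Lambda_F$ attain at least $(n!)^{(k-2)d}\,2^{-O(n)}$ strict sign vectors.
\end{prop}

We add the vertices in the order $0,1,-1,2,-2,\dots$. Consider the step that adds a vertex
$z$, and let $m=|z|$. Let $y$ be the neighbor of $z$ in the old interval, and $x$ the
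neighbor of $y$ on the other side. A critical facet in the enlarged interval is called
\emph{new} if it contains $z$, and \emph{old} otherwise. A new facet also contains $y$, so
that $f_F=(t-t_y)(t-t_z)\,g_F$ with $g_F$ in
\[
   W=\bigl\{g:\ \deg g\le 2k-2,\ \ v\bigl((t-t_y)(t-t_z)\,g\bigr)=0\bigr\}.
\]
This space has dimension $2k-2$, and contains all polynomials of degree at most $2k-4$.

\begin{lem}\label{lem.generic}
There are $c>0$ and $m_0$, depending only on $k$, such that for $m\ge m_0$ and every nonzero
quadratic form $Q$ on $W$, at least $c\,m^{k-2}$ new facets $F$ satisfy $Q(g_F)\ne0$.
\end{lem}

\begin{proof}
The monic members of $W$ of degree $2k-2$ form an affine hyperplane that avoids the origin.
Those with distinct real roots form a nonempty open subset of it. Hence
\[
   \Phi(s_1,\dots,s_{2k-2})=Q\Bigl(\prod_i(t-s_i)\Bigr)
\]
is a nonzero polynomial of degree at most $4k-4$ on the hyperplane
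$\sum_i s_i=-t_y-t_z$. As coordinates on this hyperplane we use the sums $s_{2j-1}+s_{2j}$
for $j\le k-2$ and the differences $s_{2j}-s_{2j-1}$ for $j\le k-1$.

Put $\rho_1=-\xi_y$, $\rho_2=-\xi_z$, and $\rho_j=0$ for $3\le j\le k-1$. For each $j$ there
are at least $L+1>4k-4$ pairs $(\theta_j,\theta_j')\in\{-L,\dots,L\}^2$ with sum $\rho_j$,
and their differences are distinct. We can therefore choose these pairs so that $\Phi$
remains a nonzero polynomial in the sums when the $j$th difference is fixed at
$4L+\theta_j'-\theta_j$ for every $j$.

Let $a=\min(y,z)$. By Lemma~\ref{lem.xi}, there are integers $r_1,\dots,r_{k-1}$ with sum
$-a$ and $(\xi_{r_j},\xi_{r_j+1})=(\theta_j,\theta_j')$: choose $r_3,\dots,r_{k-1}$ first,
and then $r_1$ and $r_2$ together. The numbers $\beta_j=2j/(k(k-1))$, for $1\le j\le k-1$,
are distinct, lie in $(0,\frac23]$, and sum to $1$. For $j\le k-2$, let $b_j$ be any
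integer with
\[
   b_j\equiv r_j\pmod P,\qquad |b_j+\beta_ja|\le m/k^4,
\]
and put $b_{k-1}=-a-b_1-\dots-b_{k-2}$. Then $b_{k-1}\equiv r_{k-1}\pmod P$, and
$|b_{k-1}+\beta_{k-1}a|\le m/k^3$. For large $m$, the pairs $\{b_j,b_j+1\}$ are disjoint,
lie in the old interval, and avoid $y$. By \eqref{eq.pair}, together with $\{y,z\}$ they
form a new critical facet $F$, and distinct choices give distinct facets.

The roots of $g_F$ have the prescribed differences. Their sums $8Lb_j+\rho_j$, for
$j\le k-2$, run through a product of $k-2$ sets of size $\Omega(m)$. By the
{\sc Schwartz--Zippel} lemma \cite{Schwartz}, $\Phi$ vanishes on at most a fraction
$O(1/m)$ of this product.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.lower}]
No form $\Lambda_F$ is zero, so every strict sign vector of the old facets extends to the
new ones. We show that for $m\ge m_0$ it has $\Omega(m^{(k-2)d})$ extensions. The product
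of the numbers $m$ over these steps is $n!\,2^{-O(n)}$, so this proves the proposition.

Realize the given sign vector by a generic $\delta^0$ on the old vertices, and set
$\delta^0_z=0$. We vary $\delta^0$ in two ways: we add $\tau p_x$ to $\delta^0_y$, with
$\tau\in\R$, and we choose $\delta_z$ freely. Neither changes $\Lambda_F$ for an old facet
$F$. Indeed, $y$ is an endpoint of the old interval, so $y\in F$ implies $x\in F$, and then
$p_x(f_F)=0$. For a new facet, \eqref{eq.Lambda} gives
\begin{equation}\label{eq.affine}
   \Lambda_F(\delta)=\Lambda_F(\delta^0)
   +\tau\kappa\,\frac{g_F(t_x)}{g_F(t_y)}+\frac{\psi(g_F)}{g_F(t_z)} .
\end{equation}
Here $\kappa=(t_x-t_y)(t_x-t_z)/(t_y-t_z)\ne0$, and
$\psi(g)=\delta_z\bigl((t-t_y)(t-t_z)g\bigr)/(t_z-t_y)$ can be any element of $W^*$. The
zero sets $H_F$ of the functions \eqref{eq.affine} form an affine hyperplane arrangement in
the $d$-dimensional space of pairs $(\tau,\psi)$. Its regions give different extensions.
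An arrangement has at least as many regions as vertices, because each vertex is the minimum
of a fixed generic linear function on the closure of some region. So it suffices to find
many vertices.

Fix $(\tau,\psi)\ne0$. The linear part of \eqref{eq.affine} vanishes at $(\tau,\psi)$
exactly if $Q(g_F)=0$, where
\[
   Q(g)=\tau\kappa\,g(t_x)\,g(t_z)+\psi(g)\,g(t_y).
\]
This quadratic form on $W$ is nonzero. For $\tau=0$ it is a product of two nonzero linear
forms, and for $\tau\ne0$ it does not vanish at $g=t-t_y$. By Lemma~\ref{lem.generic}, at
least $c\,m^{k-2}$ of the linear parts therefore lie outside any given proper subspace.
Choosing one facet at a time, we obtain at least $(c\,m^{k-2})^d$ tuples $(F_1,\dots,F_d)$
of new facets with independent linear parts. Each tuple defines a vertex.

It remains to bound how often a vertex occurs. Write the linear part of a new facet $F$ as
a combination of those of $F_1,\dots,F_d$, with coefficients $\lambda_j$. These do not
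depend on $\delta^0$. The hyperplane $H_F$ passes through the vertex if and only if
\[
   \Lambda_F(\delta^0)=\sum_j\lambda_j\Lambda_{F_j}(\delta^0).
\]
Suppose that $F$ has an element $i$ outside $F_1\cup\dots\cup F_d$. Then $i\ne z$, and only
the left-hand side depends on $\delta^0_i$. So the equation fails for generic $\delta^0$.
Hence the vertex lies on at most $2^{2kd}$ of the $H_F$, and arises from a bounded number
of tuples. There are thus $\Omega(m^{(k-2)d})$ vertices.
\end{proof}

By Section~\ref{sec.degen} and Proposition~\ref{prop.lower}, there are at least
$(n!)^{(k-2)d}\,2^{-O(n)}$ visible admissible ideals. Together with Lemmas~\ref{lem.link},
\ref{lem.view} and~\ref{lem.parity}, this completes the proof of
Theorem~\ref{thm.count}.\hfill$\Box$

\subsection{Polytopal spheres that are not inscribable}

\begin{proof}[Proof of Theorem~\ref{thm.non}]
Let $I$ be admissible and $n$ large. The least element of $\F_d(n)$ has $t(F)<0$, and the
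greatest has $t(F)>0$. So a critical facet $F$ covers some facet, which lies in $I$, and is
covered by some facet, which does not. By Lemma~\ref{lem.sign}, in every realization of
$S(I)$ we have $\sigma(F)=+$ if $F\in I$ and $\sigma(F)=-$ otherwise. Thus $I$ is
determined by the signs of the critical facets. There are at most $n^{k-1}$ of these,
because $a_1,\dots,a_{k-1}$ and the equation $t(F)=0$ determine $a_k$.

If the realization is inscribed in the unit sphere, we may rotate it so that no vertex is
the north pole. Its vertices then have homogeneous coordinates $(2w,|w|^2-1,|w|^2+1)$ with
$w\in\R^{d-1}$. The signs in question are those of polynomials of bounded degree in only
$(d-1)n$ variables. By {\sc Warren}'s theorem, at most $(n!)^{(k-2)(d-1)}\,2^{O(n)}$
admissible ideals give inscribable spheres. Since $k\ge3$, this is a vanishing fraction of
the number of visible admissible ideals.
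\end{proof}

\begin{rem}
Two questions remain open. We do not know whether every polytopal squeezed sphere comes
from a visible ideal; if so, the first exponent in Theorem~\ref{thm.count} is exact for
$psq(d,n)$ as well. The obstacle is that in an arbitrary realization,
Lemma~\ref{lem.sign} controls $\sigma$ only along the border of $I$. Nor do we know whether
Theorem~\ref{thm.non} holds for even $d\ge6$.
\end{rem}

\end{document}
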